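\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{F-Purity of Bilinear Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LaClair and McCullough showed that a binomial edge ideal in characteristic two is F-pure exactly when its graph is weakly closed. We extend this classification to every prime characteristic and to every ideal generated by one nondegenerate bilinear form for each edge of a graph. For these ideals F-purity is equivalent to quasi-F-splitting, and it can be tested on independent sets of size at most three. For parity binomial edge ideals and permanental edge ideals in odd characteristic, we describe the F-pure graphs through proper circular-arc graphs and by forbidden induced subgraphs. We also show that F-purity of a generalized binomial edge ideal does not depend on the number of rows.
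\end{abstract}

\maketitle

\section{Introduction}

A ring of characteristic $p>0$ is F-pure if its Frobenius endomorphism is a pure map. Yobuko \cite{Yo} introduced the weaker condition of quasi-F-splitting, in which the ring is replaced by its truncated Witt vectors. Both conditions are closely tied to log canonical singularities; see \cite{KTY} for a survey. Fedder's criterion \cite{Fe} tests a given ring for F-purity, but the colon ideal that it requires is hard to control across a family. In this paper, we determine both properties for a large family of ideals attached to graphs.

Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$. (By Fedder's criterion, extending the base field does not affect F-purity.) Let $G$ be a simple graph on $[n]$. For each edge $ij$, choose a nondegenerate bilinear form $f_{ij}$ in $(x_i,y_i)$ and $(x_j,y_j)$. These forms generate a \textbf{bilinear edge ideal}, and we set
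\[
R_{G,f}:=\kk[x_1,\dots,x_n,y_1,\dots,y_n]/(f_{ij}\mid ij\in E(G)).
\]
The choice $x_iy_j-x_jy_i$ gives the binomial edge ideal \cite{HHHKR,Oh}, whose quotient we denote by $R_G$. The choices $x_ix_j-y_iy_j$, $x_iy_j+x_jy_i$, and $x_ix_j+y_iy_j$ give the parity binomial edge ideal \cite{KSW}, the permanental edge ideal, and the Lov\'asz--Saks--Schrijver ideal \cite{HMSW}.

Matsuda \cite{Ma} proved that $R_G$ is F-pure when $G$ is weakly closed, that is, when the complement $\ol G$ is a comparability graph. Seccia \cite{Se} extended this to generalized binomial edge ideals. LaClair and McCullough \cite{LM} proved the converse of Matsuda's theorem for $p=2$, and showed that an asteroidal triple prevents F-purity for every $p$. They left open the remaining graphs in odd characteristic, and they proposed generalized, parity, and permanental edge ideals for further study \cite[Section 11]{LM}. We settle all of these cases.

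Call $f$ \textbf{diagonal} if, up to scalars, $f_{ij}=x_iy_j-\lambda_{ij}x_jy_i$ with $\lambda_{ij}\in\kk^*$; put $\lambda_{ji}=\lambda_{ij}^{-1}$. As in \cite{Za}, the \textbf{gain} of a walk is the product of the $\lambda_{ij}$ along it, and a subgraph is \textbf{balanced} if its closed walks have gain $1$. Place a token on each vertex of an independent set $I$. A \textbf{move} selects a vertex $u$ that has an occupied neighbor and brings to $u$ all tokens lying on neighbors of $u$. It is a \textbf{slide} if $u$ has exactly one occupied neighbor. Given a sequence of moves, let $\gamma_a$ be the gain of the route of the token $a\in I$. The equations
\[
z_a/\gamma_a=z_b/\gamma_b\qquad\text{whenever $a$ and $b$ end on the same vertex}
\]
define a subspace of $\kk^I$. Let $\LL(I)$ be the set of all subspaces obtained in this way.

\begin{thmx}\label{A}
Let $G$ be connected. Then $R_{G,f}$ is F-pure if and only if it is quasi-F-split, if and only if $f$ becomes diagonal after a linear change of each pair $x_i,y_i$ and the following conditions hold.
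\begin{enumerate}[label=\textup{(C\arabic*)}]
\item For every vertex $v$ with closed neighborhood $N[v]$, the graph $G-N[v]$ is balanced.
\item For every independent set $I$ with $|I|\le3$, there is a basis of $\kk^I$ such that each member of $\LL(I)$ is spanned by basis vectors.
\item If $p=2$ and $I$ is an independent pair with only one line in $\LL(I)$, then no sequence of slides interchanges the two tokens.
\end{enumerate}
\end{thmx}

\noindent A disconnected graph is treated one component at a time. The conditions can be checked with polynomially many field operations: propagate subspaces along moves, and stop if some $\LL(I)$ acquires more than eight members.

Our main observation is that a Frobenius splitting of $R_{G,f}$ amounts to a way of rounding fractional exponents on each independent set, consistently with moves. We build these roundings from linear and cyclic orders of the tokens, apart from two rigid configurations that are handled by interpolation.

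For parity binomial edge ideals, the role of comparability graphs is played by another classical family.

\begin{thmx}\label{B}
Let $p$ be odd and $G$ connected. The parity binomial edge ideal of $G$ (equivalently, its permanental or Lov\'asz--Saks--Schrijver ideal) defines an F-pure ring if and only if either $\ol G$ is a connected proper circular-arc graph, or every component of $\ol G$ is a proper Helly circular-arc graph.
\end{thmx}

\noindent Theorem \ref{thm:parity} also lists the forbidden induced subgraphs. Finally, let $R_{m,G}$ be the quotient by the generalized binomial edge ideal \cite{Ra}, which is generated by the $2$-minors of a generic $m\times n$ matrix in the columns $i,j$ with $ij\in E(G)$.

\begin{thmx}\label{C}
Let $m\ge2$. Then $R_{m,G}$ is F-pure if and only if it is quasi-F-split, if and only if $R_G$ is F-pure. For $p=2$, this holds exactly when $G$ is weakly closed. For odd $p$, it fails exactly when $G$ has an independent triple in which each two tokens can be merged with each other but not with the third by some sequence of moves.
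\end{thmx}

\noindent In particular, both main theorems of \cite{LM} hold for any number of rows and with quasi-F-splitting in place of F-purity. Our proofs use neither Gallai's list of forbidden subgraphs nor a computer.

Section \ref{s:back} contains background. In Section \ref{s:nec}, we show that the conditions of Theorem \ref{A} are necessary. In Section \ref{s:red}, we reduce their sufficiency to a rounding problem, which we solve in Sections \ref{s:thin}--\ref{s:gen}. Section \ref{s:app} proves Theorems \ref{B} and \ref{C}, and Section \ref{s:q} lists further questions.

\section{Background}\label{s:back}

\subsection{F-Pure and Quasi-F-Split Rings}

Let $R$ be a finitely generated $\kk$-algebra. Write $W(R)$ for its Witt vectors of a fixed finite length, $F$ and $V$ for Frobenius and Verschiebung, and $[r]$ for the Teichm\"uller lift.

\begin{defn}
A \textbf{quasi-splitting} is an additive map $\phi:W(R)\to R$ with $\phi(1)=1$ and $\phi(F(v)w)=v_0\phi(w)$ for all $v,w\in W(R)$. The ring $R$ is \textbf{quasi-F-split} if such a map exists for some length. An ideal $\fa$ is \textbf{compatible} if $\phi(W(\fa))\subseteq\fa$.
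\end{defn}

Length one gives a Frobenius splitting, whose existence is equivalent to F-purity for these rings. Quasi-splittings pass to localizations and to algebra retracts. The next lemma is standard for splittings \cite[Section 1.2]{BK}.

\begin{lem}\label{lem:comp}
Compatible ideals are radical. Their sums, intersections, and minimal primes are compatible.
\end{lem}

\begin{proof}
The first claim follows from $\phi([r^p])=r$. Intersections are clear. Induction on the $V$-filtration gives $W(\fa+\fb)=W(\fa)+W(\fb)$, which handles sums. If $w\in W(\fa:r)$, then $r\phi(w)=\phi([r^p]w)\in\fa$. So $\fa:r$ is compatible, and each minimal prime of $\fa$ has this form.
\end{proof}

If $R$ is graded, then so is $W(R)$, where $(w_0,w_1,\dots)$ has degree $d$ if each $w_i$ has degree $p^id$. Taking a homogeneous component of $\phi$, we may assume that $\phi$ divides degrees by $p$. We then call $\phi$ \textbf{homogeneous}.

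\subsection{Tokens}

Slides are the moves of token sliding \cite{HD}. For two tokens they give Gallai's forcing relation on $\ol G$ \cite{Ga}. Let $f$ be diagonal. The move to $u$ replaces $I$ by the independent set $I*u:=(I\setminus N(u))\cup\{u\}$. It defines an injection
\[
\iota:\kk^{I*u}\to\kk^I,\qquad z_a=\lambda_{au}z_u\quad\text{for }a\in I\cap N(u),
\]
which leaves the other coordinates unchanged. The members of $\LL(I)$ are the images of composites of these maps. Let $\Lambda(I)$ be the set of lines in $\LL(I)$.

\begin{lem}\label{lem:tok}
Let $G$ be connected, and let $\varnothing\ne J\subseteq I$ be independent sets.
\begin{enumerate}
\item Slides are reversible, and a slide identifies $\LL(I)$ with $\LL(I*u)$.
\item A sequence of moves from $J$ is also a sequence of moves from $I$. A sequence from $I$ gives one from $J$ after omitting the moves that displace no token of $J$. In both cases the tokens of $J$ keep their routes. In particular, tokens that do not merge with one another undergo slides.
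\item Every member of $\LL(I)$ contains a line of $\Lambda(I)$, and projection maps $\Lambda(I)$ onto $\Lambda(J)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a$ is the only neighbor of $u$ in $I$, then $(I*u)*a=I$, which gives (1). We have $J*u\subseteq I*u$ if $u$ has a neighbor in $J$, and $J\subseteq I*u$ otherwise, which gives (2). Two tokens can be merged by walking one toward the other along a shortest path. So by (2), any sequence from $J$ or $I$ can be continued until all tokens of $I$ have merged. This gives (3).
\end{proof}

\section{Non-F-Pure Bilinear Edge Ideals}\label{s:nec}

In this section, we prove that the conditions of Theorem \ref{A} are necessary. As in \cite{LM}, we restrict to induced subgraphs and compare minimal primes.

\begin{setup}
Let $G$ be connected, and let $\phi$ be a quasi-splitting of $R=R_{G,f}$ that is homogeneous for the $\Z^n$-grading by vertices. For $A\subseteq[n]$, let $R_A$ be the sum of the components whose degree is supported in $A$. This is the ring of the induced subgraph $G[A]$. Let $X_A\subseteq(\PP^1)^A$ be the subscheme it defines. If $I$ is independent, then $R_I$ is a polynomial ring, which we denote by $S_I$.
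\end{setup}

The affine charts of $X_A$ are degree zero parts of localizations of $R_A$. Hence $\phi$ induces quasi-splittings of all the $X_A$, and these commute with the projections. It follows that $X_A$ is reduced and that its image in $X_I$ is compatible for $I\subseteq A$. For independent $I$, dehomogenizing shows that the ideal in $S_I$ of a compatible subscheme of $X_I$ is compatible.

\begin{lem}\label{lem:diag}
The family $f$ becomes diagonal after a linear change of each pair $x_i,y_i$.
\end{lem}

\begin{proof}
Let $Z_a$ be the set of compatible points of $X_a=\PP^1$. For pairwise independent linear forms $l_1,l_2,l_3$ in $x_a,y_a$, the ideal $(l_1l_2,l_3)$ is not radical. So $|Z_a|\le2$ by Lemma \ref{lem:comp}. Each edge $ab$ gives an isomorphism $X_a\cong X_{\{a,b\}}\cong X_b$, which carries $Z_a$ to $Z_b$. Composing these along a closed walk at $a$ gives its holonomy in $\mathrm{PGL}_2(\kk)$.

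Suppose that an induced cycle $C$ through $a$ has holonomy $g\ne1$. Then $X_C$ projects isomorphically onto the fixed scheme of $g$, which has length two. As $X_C$ is reduced, $g$ has two fixed points, and they form $Z_a$. Every closed walk is a product of conjugates of induced cycles, so all holonomies at $a$ fix two common points. Transport these points to every vertex, and choose coordinates in which they are $0$ and $\infty$. Then $f$ is diagonal.
\end{proof}

\begin{prop}\label{prop:nec}
If $f$ is diagonal, then \textup{(C1)--(C3)} hold.
\end{prop}

\begin{proof}
We may assume that $\phi$ is also homogeneous for the total degree in the $x_i$.

(C1). Suppose that $G-N[v]$ contains an induced cycle $C$ of gain different from $1$. Let $a\in C$, and let $P$ be an induced path from $a$ to $v$. The images of $X_{C\cup\{v\}}$ and $X_P$ in $X_{\{a,v\}}$ have ideals $(x_ay_a)$ and $(x_ay_v-\lambda x_vy_a)$ with $\lambda\ne0$. Their sum contains $(x_ay_v)^2$ but not $x_ay_v$, contrary to Lemma \ref{lem:comp}.

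(C2). A move gives an embedding $X_{I*u}\cong X_{I\cup\{u\}}\to X_I$ that commutes with $\phi$. In the coordinates $z_a=x_a/y_a$ it is $\iota$. Hence the ideal in $\kk[z_a\mid a\in I]$ of each member of $\LL(I)$ is compatible. The lattice generated by these ideals consists of radical ideals, so it is distributive. Taking degree one parts preserves sums and intersections of graded ideals. Thus the annihilators of the members of $\LL(I)$ generate a distributive lattice of subspaces. Such a lattice is spanned by subsets of one basis \cite[Chapter 1, Proposition 7.1]{PP}, and we take the dual basis.

(C3). Let $p=2$, and suppose that (C3) fails for $I=\{a,b\}$. Rescale so that the line is $z_a=z_b$, and put $B=\kk[z_a,z_b]$ and $s=z_a+z_b$. The interchange is an automorphism of $B$ that preserves the line and commutes with $\phi$. It is a scalar multiple of the transposition $\sigma$ of $z_a$ and $z_b$. By homogeneity, $\phi$ commutes with $\sigma$. For $c\in B^\sigma$, the Witt vector
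\[
(1+\sigma)V^i[scz_a]=V^i\bigl([sc]([z_a]+[z_b])\bigr)
\]
has all components in $s^2B^\sigma$, and its component in position $i$ is $s^2c$. Descending induction on $i$ gives $W(s^2B^\sigma)\subseteq(1+\sigma)W(sB)$. So $[s^2]=w+\sigma w$ for some $w\in W(sB)$. Since $sB$ is compatible, $\phi(w)=sg$ for some $g\in B$. Then $s=\phi([s^2])=s(g+\sigma g)$. This is impossible, because $g+\sigma g$ vanishes on the line.
\end{proof}

\section{Reduction to Independent Sets}\label{s:red}

In this section, we show that splittings on independent sets can be glued, and we deduce Theorem \ref{A} from a statement about rounding.

\begin{setup}
Either $R=R_{G,f}$ with $f$ diagonal and satisfying (C1), or $R=R_{m,G}$. In the second case all gains are $1$, and $y_i$ denotes the variable in the last row and column $i$. Let $\wt R\subseteq R^{1/p}$ be the sum of the components with multidegree in $\N^n$, and define $\wt S_I$ likewise. As $\wt R$ is an $R$-direct summand of $R^{1/p}$, the ring $R$ is F-pure if and only if some $R$-linear map $\wt R\to R$ fixes $1$.
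\end{setup}

Suppose that $G[A]$ is balanced and that $I$ contains one representative of each of its components. Let $\pi_{A,I}:R_A\to S_I$ send the column of $a$ to the column of its representative $c$, with $x_a$ multiplied by the gain of a path from $a$ to $c$ in $G[A]$. For a move, let $\pi_u:S_I\to S_{I*u}$ be the restriction of $\pi_{I\cup\{u\},I*u}$. These maps extend to $p$-th roots.

\begin{lem}\label{lem:pieces}
Let $d\in\N^n$ have support $A$. The following hold for $R_d$, and likewise for $\wt R_d$.
\begin{enumerate}
\item If $G[A]$ is balanced, then $\pi_{A,I}$ maps $R_d$ isomorphically onto a graded component of $S_I$.
\item Otherwise, $x^d$ and $y^d$ form a basis of $R_d$, and all other monomials of degree $d$ vanish.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Rescale so that all gains in $G[A]$ are $1$. The relations let us exchange the row indices of two factors of a monomial that lie at adjacent vertices. Transpositions along the edges of a connected graph generate the symmetric group. So monomials with the same image are equal in $R$. Surjectivity is clear.

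(2) By (C1), $G[A]$ is connected. Apply (1) to a spanning tree. An edge that closes a cycle of gain different from $1$ then contributes the multiples of $xy$ in $\kk[x,y]$ as relations, and the other edges contribute nothing.

The ring $R^{1/p}$ has a presentation of the same form, so both arguments apply to it.
\end{proof}

\begin{defn}
A \textbf{coherent system} is a family of $S_I$-linear maps $\phi_I:\wt S_I\to S_I$, one for each independent set $I$, that fix $1$, preserve the multidegree and the degree in each row, and commute with the inclusions $S_J\subseteq S_I$ and with the maps $\pi_u$.
\end{defn}

\begin{prop}\label{prop:glue}
The ring $R$ is F-pure if and only if a coherent system exists.
\end{prop}

\begin{proof}
Suppose that a coherent system is given, and let $d$ have support $A$. If $G[A]$ is balanced, define $\phi=\pi_{A,I}^{-1}\phi_I\pi_{A,I}$ on $\wt R_d$. Replacing a representative by an adjacent vertex of $A$ is a slide, so $\phi$ does not depend on $I$. If $G[A]$ is unbalanced, let $\phi$ fix $x^d$ and $y^d$.

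We check that $\phi(tg)=t\phi(g)$ for a monomial $g\in\wt R_d$ and a variable $t$ at a vertex $u$. Put $A'=A\cup\{u\}$, and suppose first that $G[A']$ is balanced. If $u\in A$, put $I'=I$. If $u\notin A$ has no neighbor in $A$, put $I'=I\cup\{u\}$. Otherwise, choose the representatives adjacent to $u$ whenever possible, and put $I'=I*u$. On $R_A$, the map $\pi_{A',I'}$ is $\pi_{A,I}$ followed by the identity, an inclusion, or $\pi_u$, respectively. Hence $\phi(tg)$ and $t\phi(g)$ have the same image under $\pi_{A',I'}$, and so they are equal by Lemma \ref{lem:pieces}.

Now let $G[A']$ be unbalanced. If $g$ is $x^d$ or $y^d$, both sides equal $tg$. Otherwise $g$ and every monomial of $\phi(g)$ involve both rows, and both sides vanish.

Conversely, take a homogeneous splitting $\phi$ and restrict it to each $\wt S_I$. Consider a move, let $g\in\wt S_I$ have degree $d$, and let $t$ be the product of the $y_a$ over $I\cup\{u\}$. By Lemma \ref{lem:pieces}, $t\,\pi_u(y^d)\,g=t\,y^d\,\pi_u(g)$ in $\wt R$. Applying $\phi$ and then $\pi_{I\cup\{u\},I*u}$, and cancelling, gives $\pi_u\phi(g)=\phi\pi_u(g)$.
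\end{proof}

For two rows, we describe the maps $\phi_I$ in the coordinates $z_a=x_a/y_a$, in the spirit of Payne's description of toric splittings \cite{Pa}.

\begin{defn}
Let $e\in(\frac1p\Z)^I$ have integer sum. A \textbf{rounding} of $e$ is a vector $\nu\in\Z^I$ with the same sum and with $|\nu_a-e_a|<1$ for all $a$. A \textbf{rule} on $I$ is a $\kk$-linear map $\rho$ that sends each such $z^e$ to a linear combination of the $z^\nu$, with $\nu$ a rounding of $e$. We require $\rho(1)=1$ and $\rho(z^\mu z^e)=z^\mu\rho(z^e)$ for $\mu\in\Z^I$. Rules \textbf{commute with moves} if $\iota^*\rho_I=\rho_{I*u}\iota^*$ for every move.
\end{defn}

We can now prove the main theorem, using the rules constructed in the next three sections.

\begin{proof}[Proof of Theorem \ref{A}]
F-pure rings are quasi-F-split. Quasi-F-splitting implies the stated conditions by Lemma \ref{lem:diag} and Proposition \ref{prop:nec}. Assume these conditions. Theorem \ref{thm:rules} provides rules $\rho_I$ that commute with inclusions and moves. Set $\phi_I(x^ey^{d-e})=y^d\rho_I(z^e)$ if $e$ has integer sum, and $\phi_I(x^ey^{d-e})=0$ otherwise. The result is a polynomial, since $0\le e\le d$ implies $0\le\nu\le d$ for every rounding $\nu$. These maps form a coherent system, and Proposition \ref{prop:glue} applies.
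\end{proof}

\section{Thin Sets and Linear Orders}\label{s:thin}

In this section, we order the tokens of those independent sets that have a single line.

\begin{setup}\label{set:main}
Through Section \ref{s:gen}, $G$ is connected, $f$ is diagonal, and (C2) and (C3) hold. An independent pair $I$ is \textbf{thin} if $|\Lambda(I)|=1$ and \textbf{thick} if $|\Lambda(I)|=2$. By (C2), there is no other case. An independent set is thin, or thick, if all of its pairs are.
\end{setup}

For an independent triple, write $c|ab$ if some sequence of moves leaves the tokens $a,b$ together and $c$ elsewhere. This relation is invariant under slides, and it implies that the ordered pairs $(a,c)$ and $(b,c)$ are related by slides. A thin triple has a single line, and three coordinate planes in $\kk^3$ have no line in common. So by (C2),
\begin{equation}\label{eq:two}
\text{a thin triple satisfies at most two of }\ a|bc,\quad b|ac,\quad c|ab.
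\end{equation}

\begin{thm}[Tucker {\cite[Theorem 6]{T1}}]\label{thm:c1p}
Let $\mathcal F$ be a family of subsets of a finite set. Some linear order makes every member of $\mathcal F$ an interval, unless there are three elements each two of which are joined by a chain of successively intersecting members that avoid the third.
\end{thm}

\begin{lem}\label{lem:order}
Every thin set $I$ has a linear order in which $c$ does not lie between $a$ and $b$ whenever $c|ab$.
\end{lem}

\begin{proof}
We first show that $c|av$ and $c|vb$ imply $c|ab$, for distinct $a,b,c,v\in I$. Suppose not. Take a sequence that slides $a,v,c$ and then merges exactly $a$ and $v$, and run it with $b$ present. The token $b$ does not join $a$ or $v$, since that would give $c|ab$. Nor does it stay alone, since then $(a,b,c)$ and $(v,b,c)$ would slide to the same triple, and $c|vb$ would give $c|ab$. So at some moment $b$ merges with $c$ while $a$ and $v$ are elsewhere. Thus $v|bc$, and $(a,v,b)$ is related by slides to $(a,v,c)$. The latter gives $b|av$.

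By symmetry, $(a,v,b)$ is also related by slides to $(c,v,b)$. Then $c|vb$ gives $a|vb$, and $v|bc$ gives $v|ab$. This contradicts \eqref{eq:two}.

Now let $\mathcal F$ consist of the sets of all tokens lying on one vertex after some sequence of moves from $I$. By Lemma \ref{lem:tok}, $c|ab$ holds if and only if some member contains $a,b$ but not $c$. By the first part, a chain from $a$ to $b$ that avoids $c$ yields $c|ab$. Apply \eqref{eq:two} and Theorem \ref{thm:c1p}.
\end{proof}

The \textbf{color} of a thin pair is its class under slides. The next lemma is a form of the triangle lemma for comparability graphs \cite[Chapter 5]{Go}.

\begin{lem}\label{lem:tri}
If neither $a|bc$ nor $b|ac$, then slides from $\{a,b\}$ never enter $N[c]$. Moreover, any two pairs of the same color in a thin set $I$ are joined by a chain of \textbf{links} $\{a,c\}\sim\{b,c\}$, where $a,b,c\in I$ and $c|ab$.
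\end{lem}

\begin{proof}
With $c$ present, the first slide into $N(c)$ would merge $c$ with exactly one token. This proves the first claim.

Let $P\ne Q$ be pairs of the same color in $I$, and let $c\in Q\setminus P$. By the first claim, $P$ is linked to a pair containing $c$. So we may assume that $P=\{a,c\}$ and $Q=\{b,c\}$ with $a\ne b$. If $c|ab$, we are done. Otherwise, the first claim applied to $P$ and to $Q$ gives $a|bc$ and $b|ac$. Then both pairs are linked to $\{a,b\}$.
\end{proof}

\begin{prop}\label{prop:orders}
Each thin set $I$ carries a set $O(I)$ of linear orders with the following properties.
\begin{enumerate}
\item $|O(I)|$ is prime to $p$.
\item For $J\subseteq I$, restriction maps $O(I)$ onto $O(J)$ with fibers of equal size.
\item For every move, $I\cap N(u)$ is an interval in each order of $O(I)$. Contracting it maps $O(I)$ onto $O(I*u)$ with fibers of equal size.
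\end{enumerate}
\end{prop}

\begin{proof}
Call a tournament on $I$ \textbf{admissible} if $c$ is a source or a sink of $\{a,b,c\}$ whenever $c|ab$. Admissible tournaments exist by Lemma \ref{lem:order}. By Lemma \ref{lem:tri}, each color occurring in $I$ has exactly two admissible orientations, which are opposite, and the colors can be oriented independently.

Call a color \textbf{reversible} if slides can interchange its two tokens. The ordered pairs of any other color form two opposite slide classes. Orient such a color, throughout $G$, by the class that contains the lexicographically least ordered pair. Let $O(I)$ be the set of admissible tournaments that obey these choices. Then $|O(I)|=2^t$, where $t$ is the number of reversible colors in $I$. If $p=2$, then $t=0$ by (C3). This gives (1) and (2), and shows that slides identify the sets $O(I)$.

We show that these tournaments are linear orders. A directed triangle $\{a,b,c\}$ satisfies none of the three relations. By Lemma \ref{lem:tri}, slides of two of its tokens are then slides of the triple. Let $M_a$ be the set of vertices that $a$ can reach by slides of the triple, and define $M_b,M_c$ likewise. The first entries of the slide classes of $(a,b)$ and $(b,a)$ form $M_a$ and $M_b$, respectively. These sets lie in the components of $a$ and $b$ in $G-N[c]$, which are different because $c|ab$ fails. So the color of $\{a,b\}$ is not reversible, and $a\to b$ exactly when $\min M_a<\min M_b$. The same holds for the other two pairs, so the triangle is not directed.

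Finally, let $B=I\cap N(u)$. For distinct $a,b\in B$ and $c\in I\setminus B$ we have $c|ab$, so $B$ is an interval. Contracting $B$ amounts to deleting all but one of its elements and then sliding. This proves (3).
\end{proof}

\section{Thick Sets and Cyclic Orders}\label{s:thick}

In this section, we construct rules on thick sets. An \textbf{isomorphism} of thick sets is a map $\kk^I\to\kk^{I'}$ that permutes and rescales the coordinates and carries $\Lambda(I)$ onto $\Lambda(I')$. Slides are isomorphisms.

\begin{defn}
A thick set $I$ is \textbf{cyclic} if, after enumerating it as $1,\dots,r$ and rescaling the coordinates, $\Lambda(I)$ consists of the lines through
\[
w_j=(\underbrace{h,\dots,h}_{j},1,\dots,1),\qquad 0\le j<r,
\]
for some $h\ne0,1$. We call such a choice a \textbf{presentation}.
\end{defn}

Thick sets of size at most two are cyclic. Subsets of cyclic sets are cyclic, by Lemma \ref{lem:tok}(3).

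\begin{lem}\label{lem:thick}
Let $I$ be thick but not cyclic. After enumerating $I$ and rescaling, one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Lambda(I)$ consists of the lines through $(1,\dots,1)$ and through a vector with distinct entries.
\item $p\ne2$, and $\Lambda(I)$ consists of the lines through $(1,1,1,1)$, $(1,1,-1,-1)$, and $(1,-1,1,-1)$.
\end{enumerate}
In both cases, every move from $I$ either is a slide or merges all tokens.
\end{lem}

\begin{proof}
The ratio $z_a/z_b$ takes two values on $\Lambda=\Lambda(I)$, so it splits $\Lambda$ into two sides. View this split as a nonzero element $\sigma_{ab}$ of $\mathbb F_2^\Lambda$ modulo constants. By (C2), a triple has two or three lines, and any two of its ratios determine the line. So its three splits are equal if it has two lines. They are distinct, with sum zero, if it has three.

Suppose that $\{a,b,c\}$ has two lines, with split $\sigma$. If $\sigma_{ad}\ne\sigma$ for some $d$, then $\sigma_{bd}=\sigma_{ad}+\sigma=\sigma_{cd}$. This forces $\sigma_{bd}=\sigma_{bc}=\sigma$, and so $\sigma_{ad}=0$, which is absurd. Hence $\sigma_{ad}=\sigma$ for all $d\ne a$. Thus $|\Lambda|=2$, and (a) holds.

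Now suppose that every triple has three lines. Fix a token $o$ and normalize $z_o=1$. The splits $\sigma_{oa}$ are distinct, and for any two of them some side of one misses some side of the other. Choose an inclusion-minimal side $F$ among these splits, say of $\sigma_{ob}$, and rescale so that $(1,\dots,1)\in F$. Let $E_a$ be the side of $\sigma_{oa}$ on which $z_a$ has a value $h_a\ne1$. Any two of the $E_a$ are nested or disjoint, and by minimality of $F$ they all lie in $E_b$. For $a\ne b$, the ratio $z_b/z_a$ takes the values $1$, $h_b$, and $h_b/h_a$. So all $h_a$ have a common value $h$. If the $E_a$ formed a chain, then $I$ would be cyclic. Hence there are two disjoint minimal ones, $E_c$ and $E_d$.

A line outside $F\cup E_c\cup E_d$ would give four lines on $\{b,c,d\}$. So $E_b=E_c\sqcup E_d$. Every $E_a$ contains or misses each of $E_c$ and $E_d$, and therefore $I=\{b,c,d,o\}$. The lines are spanned by $(1,1,1,1)$, $(h,h,1,1)$, and $(h,1,h,1)$. Since $z_c/z_d$ takes the values $1,h,h^{-1}$, we get $h=-1$. This is (b).

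Finally, suppose that a move merges a set $B$ with $1<|B|<|I|$. The lines of $I*u$ embed in $\Lambda$, and they all project to one line of $B$. Hence $|\Lambda|\ge|\Lambda(I*u)|+|\Lambda(B)|-1\ge3$, which excludes (a). In case (b), one of $B$ and $I*u$ is a triple with three lines, and we get $|\Lambda|\ge4$, a contradiction.
\end{proof}

\begin{prop}\label{prop:thick}
There are rules on the thick sets that commute with inclusions, moves, and isomorphisms.
\end{prop}

\begin{proof}
\underline{Case 1: $I$ is cyclic.} We use a weighted form of systematic sampling \cite{Md}. Fix a presentation and put $s_i=e_1+\dots+e_i$. For $\theta\in\Theta:=\{0,\frac1p,\dots,\frac{p-1}p\}$, let
\[
\nu_i(\theta)=\lfloor s_i+\theta\rfloor-\lfloor s_{i-1}+\theta\rfloor,\qquad
\rho_I(z^e)=\frac{\sum_{\theta\in\Theta}h^{-\theta}z^{\nu(\theta)}}{\sum_{\theta\in\Theta}h^{-\theta}}.
\]
The denominator equals $(h^{-1/p}-1)^{p-1}\ne0$, and each $\nu(\theta)$ is a rounding of $e$. So $\rho_I$ is a rule.

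We show that it does not depend on the presentation. Multiplying all coordinates by one scalar changes nothing. Next consider the \emph{rotation} $z'=(z_2,\dots,z_r,z_1/h)$, which makes $w_1$ the new $w_0$. Let $\theta'$ be the fractional part of $\theta+e_1$. Then $\nu'(\theta')$ is the rotation of $\nu(\theta)$, and $\nu_1(\theta)=e_1+\theta-\theta'$. Therefore
\[
z'^{\,e'}=h^{-e_1}z^e\qquad\text{and}\qquad h^{-\theta'}z'^{\,\nu'(\theta')}=h^{-e_1}h^{-\theta}z^{\nu(\theta)},
\]
so the rule is unchanged. The \emph{reversal} of the enumeration replaces $h$ by $h^{-1}$. Put $\theta'=\frac{p-1}p-\theta$. Since $\lfloor\frac{p-1}p-t\rfloor=-\lfloor t\rfloor$ for $t\in\frac1p\Z$, the vector $\nu'(\theta')$ is the reversal of $\nu(\theta)$. The weights change by a common factor, so again the rule is unchanged. After rotating, any two presentations have the same line $\kk w_0$. The other lines then determine the enumeration up to reversal. Thus $\rho_I$ is well defined and commutes with isomorphisms. It also commutes with inclusions, since $e_i=0$ gives $\nu_i(\theta)=0$.

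Consider a move. The set $I*u$ is a slide of a subset of $I$, so it is cyclic, and its lines form a basis of $\kk^{I*u}$. Hence the image of $\iota$ is spanned by some of the $w_j$. After rotating, we may assume that $w_0$ is among them. The image then consists of the vectors that are constant on each part of a partition of $\{1,\dots,r\}$ into intervals. These constants give a presentation of $I*u$ with the same $h$. The map $\iota^*$ adds exponents over each interval, and the sums of the $\nu_i(\theta)$ telescope. So $\iota^*\rho_I=\rho_{I*u}\iota^*$.

\underline{Case 2: $I$ is not cyclic.} We induct on $|I|$. If $e$ has an integer entry, use the rule on the smaller set $\{a\mid e_a\notin\Z\}$. It remains to treat $e\in(0,1)^I$. Its roundings give all squarefree monomials of one degree between $1$ and $|I|-1$.

These monomials span the functions on a set of vectors representing the lines of $\Lambda(I)$. In case (a), two monomials that differ in one variable suffice. In case (b), the four coordinate functions on the three vectors form a group, and any three of them are linearly independent. The squarefree monomials of a given degree $1$, $2$, or $3$ yield at least three of them. So for each $L\in\Lambda(I)$, some combination $P_{e,L}$ of these monomials equals $z^e$ on $L$ and vanishes on the other lines.

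Rescale so that $L$ is spanned by $(1,\dots,1)$. The automorphisms of $I$ that preserve $L$ are the scalar multiples of the elements of a permutation group $\Gamma$. In case (a), $\Gamma$ acts faithfully on the second line, so it embeds in $\kk^*$. In case (b), it preserves a partition of $I$ into two pairs, so it is a $2$-group. In both cases $|\Gamma|$ is prime to $p$. For one pair $(I,L)$ in each isomorphism class, choose the linear map $z^e\mapsto P_{e,L}$ and average it over $\Gamma$. Then transport it to the other pairs in the class. Set $\rho_I(z^e)=\sum_LP_{e,L}$.

These rules commute with inclusions and isomorphisms. Moreover, $\rho_I(z^e)$ agrees with $z^e$ on every line of $\Lambda(I)$. This holds by construction if $e$ has no integer entry, and by induction otherwise. By Lemma \ref{lem:thick}, the rules commute with all moves.
\end{proof}

\section{Arbitrary Independent Sets}\label{s:gen}

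In this section, we combine the two constructions. By Lemma \ref{lem:tok}(3), a pair $\{a,b\}\subseteq I$ is thin if and only if $z_a/z_b$ is constant on $\Lambda(I)$. This is an equivalence relation on $I$, and we call its classes \textbf{clusters}.

\begin{lem}\label{lem:cluster}
For every move, $B=I\cap N(u)$ either lies in one cluster $K$ or is a union of at least two clusters. These are replaced by the cluster $K*u$ or $\{u\}$, respectively, and the other clusters are unchanged.
\end{lem}

\begin{proof}
If $a,b\in B$ and $c\in I\setminus B$, then $\{a,c\}$ and $\{b,c\}$ both slide to $\{u,c\}$. So the three pairs are all thin or all thick, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:rules}
In Setup \ref{set:main}, there are rules on all independent sets that commute with inclusions and moves.
\end{thm}

\begin{proof}
Let $K_1,\dots,K_s$ be the clusters of $I$. Rescale so that the line of each $K_j$ is spanned by $(1,\dots,1)$. Choose a set $T$ with one element from each cluster. It is thick, and we denote its coordinates by $t_1,\dots,t_s$. Given $e$, put $\bar e_j=\sum_{a\in K_j}e_a$, and write $\rho_T(t^{\bar e})=\sum_Nc_Nt^N$ using Proposition \ref{prop:thick}.

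For an order $<$ in $O(K_j)$, define $\nu(j,N,<)\in\Z^{K_j}$ by its partial sums along $<$. These are the floors of the partial sums of $e|_{K_j}$ if $N_j\le\bar e_j$, and their ceilings otherwise. The entries of this vector sum to $N_j$ and differ from those of $e|_{K_j}$ by less than $1$. So the formula
\[
\rho_I(z^e)=\sum_Nc_N\prod_{j=1}^s\Biggl(\frac1{|O(K_j)|}\sum_{<\,\in\,O(K_j)}z^{\nu(j,N,<)}\Biggr)
\]
defines a rule. Changing $T$ or the scaling changes the thick set $T$ by an isomorphism, so $\rho_I$ does not depend on these choices.

An entry $e_a=0$ is always rounded to $0$. So the rules commute with inclusions, by Propositions \ref{prop:orders}(2) and \ref{prop:thick}.

Consider a move, and apply Lemma \ref{lem:cluster}. Suppose first that $B\subseteq K_j$, and choose $T$ to meet $B$. Then $T*u$ is a slide of $T$, so the coefficients $c_N$ are unchanged. After rescaling $z_u$, the map $\iota^*$ sends $z_a$ to $z_u$ for all $a\in B$. By Proposition \ref{prop:orders}(3), it carries the $j$-th factor to the corresponding factor for $K_j*u$. Suppose next that $B$ is a union of clusters. For each $K_j\subseteq B$, the map $\iota^*$ sends all $z_a$ with $a\in K_j$ to $\iota^*t_j$, so it sends the $j$-th factor to $(\iota^*t_j)^{N_j}$. The claim then follows from Proposition \ref{prop:thick} for the move from $T$ to $T*u$.
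\end{proof}

\section{Applications}\label{s:app}

In this section, we prove Theorems \ref{B} and \ref{C}.

\subsection{Parity Binomial Edge Ideals}

For odd $p$, all nondegenerate symmetric forms on $\kk^2$ are congruent. So the three ideals in Theorem \ref{B} differ by a change of coordinates, and we may take all gains equal to $-1$. Balanced then means bipartite.

A \textbf{proper circular-arc graph} is the intersection graph of a family of arcs on a circle, none containing another. The arcs can be chosen with distinct endpoints and so that no two cover the circle \cite{T2,LSS}. The graph is \textbf{proper Helly} if they can be chosen so that, in addition, no three cover the circle \cite{LSS}.

The \textbf{net} is a triangle with a pendant edge at each vertex, and the \textbf{tent} is its complement. Let $T_2$ be the claw with each edge subdivided, and let $X_2$ be $C_4$ with pendant edges at three vertices. The \textbf{domino} is the hexagon $u\,a\,a'\,w\,b'\,b$ with the chord $uw$. Adding a vertex $c$ adjacent only to $u$ gives $X_3$. Adding a vertex $c$ adjacent only to $u$ and $w$ gives $D$.

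\begin{thm}[Tucker \cite{T2}, Lin--Soulignac--Szwarcfiter \cite{LSS}; see {\cite[Section 2]{CWY}}]\label{thm:pca}
A graph $H$ is a proper circular-arc graph if and only if it has no induced $C_r\sqcup K_1$ with $r\ge4$, it has no induced $\mathrm{tent}\sqcup K_1$, and $\ol H$ has no induced subgraph among
\begin{equation}\label{eq:list}
C_{2r+1}\sqcup K_1\ (r\ge1),\quad C_{2r}\ (r\ge3),\quad T_2,\quad X_2,\quad X_3,\quad D,\quad\mathrm{tent}.
\end{equation}
A proper circular-arc graph is proper Helly if and only if it has no induced tent and no induced $4$-wheel.
\end{thm}

The following result contains Theorem \ref{B}.

\begin{thm}\label{thm:parity}
Let $p$ be odd and $G$ connected. The following are equivalent.
\begin{enumerate}
\item The parity binomial edge ideal of $G$ defines an F-pure ring.
\item No induced subgraph of $G$ appears in \eqref{eq:list}, or is the tent minus an edge of its inner triangle, the cone over the net, or the cone over $2K_2\sqcup K_1$.
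\item Either $\ol G$ is a connected proper circular-arc graph, or every component of $\ol G$ is a proper Helly circular-arc graph.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. We use Proposition \ref{prop:nec}. The graph $C_{2r+1}\sqcup K_1$ violates (C1). Moves in an induced subgraph are moves in $G$, so in each remaining graph it suffices to find a triple that violates (C2).
\begin{itemize}
\item The graphs $C_{2r}$, $T_2$, $X_2$, and $X_3$ are balanced. Each has an asteroidal triple, that is, three vertices any two of which are joined by a path that avoids the neighborhood of the third. This gives three planes through one line.
\item In the tent, with or without an inner edge, the vertices of degree two give the planes $z_a=z_b$, $z_b=z_c$, and $z_a=z_c$. These share a line.
\item In $D$, start from $\{a,b,c\}$. Moving to $b'$ and then $u$ gives $z_a=z_c$. Moving to $a'$ and then $w$ gives $z_a=-z_c$. By symmetry we also get $z_b=\pm z_c$, so there are four planes.
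\item In the cone over the net, the leaves of the net give the three planes $z_a=-z_b$, $z_b=-z_c$, and $z_a=-z_c$. The apex gives the line through $(1,1,1)$, which lies in none of them.
\item In the cone over $2K_2\sqcup K_1$, one token in each component of the base gives the four lines through $(\pm1,\pm1,1)$.
\end{itemize}

$(2)\Rightarrow(3)$. Let $H$ be a component of $\ol G$. It has no induced claw and no induced $\mathrm{tent}\sqcup K_1$, since their complements are excluded from $G$. We exclude $C_r\sqcup K_1$ as in \cite[Section 2]{CWY}. If it occurs, then some vertex $y$ has distance two in $H$ from an induced cycle of length at least four, through a vertex $x$. As $H$ is claw-free, $x$ has exactly two neighbors $v_1,v_2$ on the cycle, and they are consecutive. Let $v_0,v_3$ be their other neighbors on the cycle. Then $\{x,y,v_0,v_1,v_2,v_3\}$ induces in $G$ the tent or the tent minus an inner edge, a contradiction. So $H$ is a proper circular-arc graph by Theorem \ref{thm:pca}. If $\ol G$ has another component, then an induced tent or $4$-wheel in $H$ would give one of the two excluded cones in $G$. So in that case $H$ is proper Helly.

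$(3)\Rightarrow(1)$. Represent each component of $\ol G$ by arcs as above, with no three covering the circle if $\ol G$ is disconnected. We use the local tournament orientation of \cite{Sk}. For an edge $ab$ of $\ol G$, put $\chi_{ab}=1$ if the arc $b$ contains the clockwise end of the arc $a$, and $\chi_{ab}=-1$ otherwise. Then $\chi_{ba}=-\chi_{ab}$. Two arcs that contain the same end of the arc $c$ must meet. Hence
\begin{equation}\label{eq:chi}
\chi_{cu}=-\chi_{ca}\qquad\text{for every edge $au$ of }G-N[c].
\end{equation}
This gives (C1). A pair has at most the two lines $z_a=\pm z_b$, so it satisfies (C2).

For an independent triple $I=\{a,b,c\}$, put $\omega=(\chi_{bc},\chi_{ca},\chi_{ab})\in\kk^I$. It is well defined up to sign, and by \eqref{eq:chi} slides preserve it up to sign. A move that merges exactly $a$ and $b$ has image $z_a=z_b$, and \eqref{eq:chi} gives $\chi_{ca}=-\chi_{bc}$. So this plane does not contain $\omega$. A move to $u$ that merges all three tokens gives the line through $(1,1,1)$. If this line contained $\omega$, then the three arcs would cover the circle. Then $\ol G$ would be connected, and the arc $u$ would meet one of the three arcs, a contradiction.

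Thus no proper member of $\LL(I)$ contains $\omega$. Each member is spanned by vectors with entries $\pm1$. Up to sign there are four such vectors, and the three other than $\omega$ form a basis. This proves (C2), and Theorem \ref{A} applies.
\end{proof}

\begin{rem}
For $p=2$, the parity binomial edge ideal defines an F-pure ring if and only if $G$ is bipartite and weakly closed. Indeed, an odd cycle has holonomy $z\mapsto1/z$, which has only one fixed point, so Lemma \ref{lem:diag} applies. For bipartite $G$, exchanging $x_i$ and $y_i$ on one side gives $R_G$.
\end{rem}

\subsection{Generalized Binomial Edge Ideals}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $G$ is connected. The ring $R_G$ is a retract of $R_{m,G}$. So if $R_{m,G}$ is quasi-F-split, then $R_G$ is F-pure by Theorem \ref{A}.

Suppose that $R_G$ is F-pure. All gains are $1$, so every independent set is thin, and Proposition \ref{prop:orders} applies. Let $P$ be the path on $[2n]$. It is weakly closed, so $R_{m,P}$ is F-pure by Seccia's theorem \cite{Se}. By Proposition \ref{prop:glue}, it has a coherent system. Every independent $r$-set of $P$ slides to $\{1,3,\dots,2r-1\}$ with its order preserved. So for each $r\le n$ the system gives a single map $\psi_r$ on $r$ ordered columns. These maps commute with order-preserving inclusions. They also commute with identifying two consecutive columns, which is a move in $P$, and hence with identifying any interval of columns.

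For an independent set $I$ of $G$, let $\phi_I$ be the average of $\psi_{|I|}$ over the orders in $O(I)$. By Proposition \ref{prop:orders}, this is a coherent system. So $R_{m,G}$ is F-pure.

It remains to interpret the conditions of Theorem \ref{A} when all gains are $1$. Condition (C1) is automatic. Condition (C2) fails exactly when some triple satisfies all of $a|bc$, $b|ac$, and $c|ab$, which proves the claim for odd $p$. For such a triple, the ordered pairs $(a,b)$, $(a,c)$, $(b,c)$, $(b,a)$ are related by slides. So for $p=2$, (C3) implies (C2). Finally, (C3) says that no implication class of $\ol G$ contains an edge and its reverse. This holds if and only if $\ol G$ is a comparability graph \cite[Chapter 5]{Go}.
\end{proof}

\section{Further Questions}\label{s:q}

Theorem \ref{A} does not cover forms of rank one. Such a form can block a slide without merging two tokens, so Lemma \ref{lem:tok}(2) fails.

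\begin{ques}
Can F-purity be tested on independent sets of bounded size when forms of rank one are allowed?
\end{ques}

For $R_G$ in odd characteristic, we have an efficient criterion but no list like that of Theorem \ref{thm:parity}. Theorem \ref{C} shows that the odd antiholes give F-pure rings for every odd $p$. It also shows that $C_5$ with a pendant edge never does, although this graph has no asteroidal triple.

\begin{ques}
Which graphs $G$ are minimal, under taking induced subgraphs, such that $R_G$ is not F-pure in odd characteristic?
\end{ques}

\begin{thebibliography}{99}
\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.
\bibitem{CWY} Y. Cao, J. Wang, and H. Yuan, Modification problems toward proper (Helly) circular-arc graphs, arXiv:2202.00854.
\bibitem{Fe} R. Fedder, F-purity and rational singularity, \emph{Trans. Amer. Math. Soc.} 278 (1983).
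\bibitem{Ga} T. Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967).
\bibitem{Go} M. C. Golumbic, \emph{Algorithmic Graph Theory and Perfect Graphs}, 2nd ed., Elsevier, 2004.
\bibitem{HD} R. Hearn and E. Demaine, PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation, \emph{Theoret. Comput. Sci.} 343 (2005).
\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, and J. Rauh, Binomial edge ideals and conditional independence statements, \emph{Adv. in Appl. Math.} 45 (2010).
\bibitem{HMSW} J. Herzog, A. Macchia, S. Saeedi Madani, and V. Welker, On the ideal of orthogonal representations of a graph in $\mathbb R^2$, \emph{Adv. in Appl. Math.} 71 (2015).
\bibitem{KSW} T. Kahle, C. Sarmiento, and T. Windisch, Parity binomial edge ideals, \emph{J. Algebraic Combin.} 44 (2016).
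\bibitem{KTY} T. Kawakami, S. Takagi, and S. Yoshikawa, Quasi-$F$-singularities and singularities in birational geometry, arXiv:2606.31666.
\bibitem{LM} A. LaClair and J. McCullough, F-purity of binomial edge ideals, arXiv:2601.15403.
\bibitem{LSS} M. C. Lin, F. Soulignac, and J. Szwarcfiter, Normal Helly circular-arc graphs and its subclasses, \emph{Discrete Appl. Math.} 161 (2013).
\bibitem{Md} W. G. Madow, On the theory of systematic sampling, II, \emph{Ann. Math. Statist.} 20 (1949).
\bibitem{Ma} K. Matsuda, Weakly closed graphs and F-purity of binomial edge ideals, \emph{Algebra Colloq.} 25 (2018).
\bibitem{Oh} M. Ohtani, Graphs and ideals generated by some 2-minors, \emph{Comm. Algebra} 39 (2011).
\bibitem{Pa} S. Payne, Frobenius splittings of toric varieties, \emph{Algebra Number Theory} 3 (2009).
\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, Amer. Math. Soc., 2005.
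\bibitem{Ra} J. Rauh, Generalized binomial edge ideals, \emph{Adv. in Appl. Math.} 50 (2013).
\bibitem{Se} L. Seccia, Binomial edge ideals of weakly closed graphs, \emph{Int. Math. Res. Not.} (2023).
\bibitem{Sk} D. Skrien, A relationship between triangulated graphs, comparability graphs, proper interval graphs, proper circular-arc graphs, and nested interval graphs, \emph{J. Graph Theory} 6 (1982).
\bibitem{T1} A. Tucker, A structure theorem for the consecutive 1's property, \emph{J. Combin. Theory Ser. B} 12 (1972).
\bibitem{T2} A. Tucker, Structure theorems for some circular-arc graphs, \emph{Discrete Math.} 7 (1974).
\bibitem{Yo} F. Yobuko, Quasi-Frobenius splitting and lifting of Calabi--Yau varieties in characteristic $p$, \emph{Math. Z.} 292 (2019).
\bibitem{Za} T. Zaslavsky, Biased graphs. I. Bias, balance, and gains, \emph{J. Combin. Theory Ser. B} 47 (1989).
\end{thebibliography}

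\end{document}
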